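\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Critical dimensions for SILT]{Critical dimensions for the self-intersection local time of the $(\alpha,d,\beta)$-superprocess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<\beta<1$ and any non-zero finite initial measure, the renormalized self-intersection local time (SILT) of Mytnik and Villa is shown to exist if and only if $d<(2+\frac1{1+\beta})\alpha$. This proves their conjecture. In all higher dimensions the approximations have $(1+\beta)$-stable fluctuations. A new counterterm gives a renormalized SILT in the larger range $d<(2+\frac2{1+\beta})\alpha$, and no additive counterterm works outside this range.
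\end{abstract}
\maketitle

\section{Introduction and statement of results}

In this paper we determine the dimensions in which the self-intersection local time (SILT) of a superprocess with stable branching can be renormalized. We begin with the notation. Fix $0<\alpha\le2$, $d\ge1$, $0<\beta<1$, and put
\[
\kappa=1+\beta,\qquad \rho=d/\alpha .
\]
Let $p_t$, $S_t$ and $\Delta_\alpha$ be the transition density, semigroup and generator of the isotropic $\alpha$-stable process in $\R^d$. Thus $p_t(x)=t^{-\rho}p_1(t^{-1/\alpha}x)$. We write $\nu(\varphi)=\int\varphi\,d\nu$, and $c$ stands for positive finite constants that may change from line to line.

Let $X$ be the $(\alpha,d,\beta)$-superprocess, that is, the superprocess with motion $S_t$ and branching mechanism $v^{1+\beta}$ (see \cite{Da,Li}). Throughout, $X_0=\mu$ is an \emph{arbitrary non-zero finite measure}. The jumps of $X$ have the form $m\delta_x$. Their point measure $N(ds,dx,dm)$ has compensator
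\[
ds\,X_s(dx)\,n(dm),\qquad n(dm)=\frac{\beta(1+\beta)}{\Gamma(1-\beta)}\,m^{-2-\beta}dm .
\]
With $\widetilde N$ the compensated measure, the integral of a predictable function $h$ against the martingale measure of $X$ is $M_t(h)=\int_0^t\iint m\,h_s(x)\widetilde N(ds,dx,dm)$, see \cite{LM}. We denote by $(s_i,x_i,m_i)$ the times, places and sizes of the jumps. The atoms $m_i\delta_{x_i}$ of $\mu$ are included in this list, with $s_i=0$.

The approximating SILT is
\[
\gamma_\ep(a,b)=\int_a^b\!\int_a^tX_t(p_\ep*X_s)\,ds\,dt,\qquad \gamma_\ep(t)=\gamma_\ep(0,t).
\]
Let $G^{\lambda,\ep}=\int_\ep^\infty e^{-\lambda v}p_v\,dv$ and $G^\lambda=G^{\lambda,0}$. For a fixed $\lambda>0$ the renormalized approximation is
\[
\tilde\gamma_\ep(t)=\gamma_\ep(t)-e^{\lambda\ep}\int_0^tX_s(G^{\lambda,\ep}*X_s)\,ds .
\]

For $\beta=1$, SILT was constructed by Dynkin \cite{Dy}. Rosen \cite{R} renormalized it for $d<3\alpha$ and obtained limit theorems when the renormalization fails. Adler and Lewin \cite{AL} gave a Tanaka-like formula. The case $\beta<1$ was treated by Mytnik and Villa \cite{MV}, for $\mu$ with a bounded density. They showed that $\gamma_\ep(t)$ converges if $d<2\alpha$, and that $\tilde\gamma_\ep(t)$ converges if $d<(2+1/\kappa)\alpha$. They observed that their bound does not approach Rosen's as $\beta\uparrow1$, and conjectured that their renormalized SILT does not exist for $d>(2+1/\kappa)\alpha$. We know of no later progress on this question.

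Our first theorem proves the conjecture, decides the critical dimension, and removes the assumption on $\mu$. Put $F_t=\int_0^tG^\lambda*X_s\,ds$.

\begin{theorem}\label{T1}
\begin{itemize}
\item[\textbf{(a)}] If $d<2\alpha$, then a.s. $\gamma_\ep$ converges locally uniformly as $\ep\downarrow0$. If $d\ge2\alpha$, then $\ell_\ep=\int_0^1v\,p_{v+\ep}(0)\,dv\to\infty$, and for each $t>0$
\[
\gamma_\ep(t)/\ell_\ep\longrightarrow\tfrac12\sum_{s_i<t}m_i^2\quad\text{in probability.}
\]
\item[\textbf{(b)}] Let $d<(2+1/\kappa)\alpha$. Then a.s., for all $t\ge0$, $\tilde\gamma_\ep(t)$ converges in $[-\infty,\infty)$ to
\begin{equation}\label{tanaka}
\tilde\gamma(t)=\lambda\int_0^tX_s(F_s)\,ds-X_t(F_t)+M_t(F).
\end{equation}
For each $t$ the limit is a.s. finite.
\item[\textbf{(c)}] Let $d\ge(2+1/\kappa)\alpha$ and $t>0$. Then $|\tilde\gamma_\ep(t)-b_\ep|\to\infty$ in probability for any constants $b_\ep$. The stochastic integral in \eqref{tanaka} does not exist, since $\sum_{0<s_i\le t}m_i^2F_{s_i}(x_i)^2=\infty$ a.s.
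\end{itemize}
\end{theorem}

Part (c) comes from a limit theorem, which also gives the exact rate in part (b) when $\rho>1+1/\kappa$. For an interval $I$ let
\[
B_I(u)=\int_{\R^d}p_u(y)\Big(\int_0^u\!\int_Ip_{v+w}(y)\,dv\,dw\Big)^\kappa dy,
\]
and define $Z_\ep$ and $\sigma_\ep$ by
\[
\begin{array}{lll}
Z_\ep=\tilde\gamma-\tilde\gamma_\ep,&\sigma_\ep^\kappa=\ep^{1+\kappa(2-\rho)}\int_0^\infty B_{(0,1)}(u)\,du,&\text{if }1+1/\kappa<\rho<2+1/\kappa,\\[3pt]
Z_\ep=\tilde\gamma_\ep,&\sigma_\ep^\kappa=B_{(0,\infty)}(1)\log(1/\ep),&\text{if }\rho=2+1/\kappa,\\[3pt]
Z_\ep=\tilde\gamma_\ep,&\sigma_\ep^\kappa=\ep^{1+\kappa(2-\rho)}\int_0^\infty B_{(1,\infty)}(u)\,du,&\text{if }\rho>2+1/\kappa.
\end{array}
\]
We will see that the constants are finite. Let $\Lambda$ be a spectrally positive $\kappa$-stable process, independent of $X$, with $Ee^{-\theta\Lambda(t)}=e^{t\theta^\kappa}$ for $\theta\ge0$.

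\begin{theorem}\label{T2}
Let $d>(1+1/\kappa)\alpha$ and $Q_t=\sum_{s_i<t}m_i^{2+\beta}$. For any $t_1,\dots,t_k>0$, as $\ep\downarrow0$,
\[
\big(X,\,Z_\ep(t_1)/\sigma_\ep,\dots,Z_\ep(t_k)/\sigma_\ep\big)\longrightarrow\big(X,\,\Lambda(Q_{t_1}),\dots,\Lambda(Q_{t_k})\big)\quad\text{in law.}
\]
\end{theorem}

It is natural to ask whether another counterterm can do better. The answer is yes. Let $H$ be the historical process of $X$ (see \cite{DP}). So $H_t$ is a measure on paths $w=(w_s)_{s\le t}$, and $X_t$ is its image under $w\mapsto w_t$. For two such paths let $r=r(w,w')=t\wedge\inf\{s:w_s\ne w'_s\}$ be the time at which they split. For $d>2\alpha$ define the additive functional
\begin{equation}\label{counter}
C_\ep(T)=\int_0^T\!\!\iint_{\{r>0\}}\Big[G^{0,\ep}(w_t-w_r)-\tfrac12G^{0,\ep+t-r}(0)\Big]H_t(dw)H_t(dw')\,dt .
\end{equation}
Like the counterterm of \cite{MV}, it integrates over pairs of particles alive at the same time. Its kernel, however, involves their last common ancestor.

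\begin{theorem}\label{T3}
\begin{itemize}
\item[\textbf{(a)}] Let $2\alpha<d<(2+2/\kappa)\alpha$. Then for all $0<a<b$
\begin{equation}\label{hat}
\hat\gamma_\ep(a,b)=\gamma_\ep(a,b)-\big(C_\ep(b)-C_\ep(a)\big)
\end{equation}
converges in probability to a finite limit. If $\mu$ has a bounded density, this holds for $a=0$ too.
\item[\textbf{(b)}] Let $d\ge(2+2/\kappa)\alpha$. Then there is no family of real processes $C_\ep$, of any form, for which \eqref{hat} converges in probability to a finite limit for all $0<a<b$.
\end{itemize}
\end{theorem}

\begin{remark}
For $d\le2\alpha$, Theorem~\ref{T1}(b) applies to the process started from $X_a$. Hence SILT has an additive renormalization exactly when $d<(2+2/\kappa)\alpha$. This bound does tend to Rosen's $3\alpha$ as $\beta\uparrow1$. For $\alpha=2$, the range $d\le5$ of \cite{MV} becomes $d\le6$ if $\beta\ge1/3$, and $d\le7$ if $\beta<1/3$. We do not decide whether, between the two critical dimensions, the integrand in \eqref{counter} can be replaced by a function of $X_t$ alone.
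\end{remark}

\begin{remark}\label{R2}
For $2\alpha\le d<(2+1/\kappa)\alpha$, Theorem 1(b) of \cite{MV} states that $\tilde\gamma_\ep$ converges in probability uniformly on bounded time intervals. The uniformity does not hold, because of the behaviour of $X_t(F_t)$ just after a jump. We show this at the end of Section~\ref{S2}.
\end{remark}

Here is the idea behind the proofs. After a short time $u$, a jump $m\delta_x$ has spread to about $mp_u(\cdot-x)$, and on this mass it contributes about $mu^{2-\rho}$ to $F$. The integral $M(F)$ is a stable process run with the clock $\int X_s(F_s^\kappa)ds$ (cf. \cite[Lemma 2.15]{FMW}). So each jump adds about $m^{1+\kappa}\int_0u^{\kappa(2-\rho)}du$ to the clock, and this diverges when $\rho\ge2+1/\kappa$. The divergence is linear in the fluctuation of the descendants of the jump. The counterterm \eqref{counter} removes that linear part, in the manner of Hoeffding's projection \cite{Ho}, and one power of $u$ is gained.

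From \cite{MV} we take the truncation of large jumps and the use of the Tanaka-like formula. In Section~\ref{S2} we prove Theorem~\ref{T1}(a),(b), assuming a moment estimate. Theorems~\ref{T2} and \ref{T1}(c) are proved in Section~\ref{S3}, Theorem~\ref{T3} in Section~\ref{S4}, and the moment estimate in Section~\ref{S5}.

\section{Proof of Theorem \ref{T1}(a),(b)}\label{S2}

For predictable $h$ put $A_t(h)=\int_0^tX_s(|h_s|^\kappa)\,ds$.

\begin{lemma}\label{L1}
Suppose $EA_T(h)<\infty$. Then $M(h)$ is a martingale on $[0,T]$ and
\[
E\sup_{t\le T}|M_t(h)|\le c\,(EA_T(h))^{1/\kappa}.
\]
If $h\ge0$, then $\exp(-M(h)-A(h))$ is a local martingale.
\end{lemma}

\begin{proof}
Let $z^\kappa=EA_T(h)$. The jumps with $m|h|\le z$ give a martingale whose second moment is $cz^{2-\kappa}EA_T(h)=cz^2$. The others give a martingale with expected total variation at most $cz^{1-\kappa}EA_T(h)=cz$. The last claim follows from It\^o's formula, because $\int(e^{-mh}-1+mh)\,n(dm)=h^\kappa$.
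\end{proof}

We will often use the Green function representation (see \cite[Chapter 7]{Li})
\begin{equation}\label{green}
X_t(\varphi)=\mu(S_t\varphi)+M_t(S_{t-\cdot}\varphi),
\end{equation}
valid for bounded measurable $\varphi$, and its time-integrated form. For instance, let $X_0=m\delta_x$ and let $B$ be the ball of radius $\ep^{1/\alpha}$ about $x$. Scaling and Lemma~\ref{L1} give
\begin{equation}\label{ball}
EX_u(B)\ge cm,\qquad E|X_u(B)-EX_u(B)|\le c\,(m\ep)^{1/\kappa},\qquad u\le3\ep .
\end{equation}

Fix $T,K>0$. Constants may now depend on $T$, $K$, $\lambda$ and $\mu(1)$. Let $\tau_K$ be the time of the first jump larger than $K$, so that $\tau_K\uparrow\infty$ as $K\uparrow\infty$. Let $P^K$ be the law of the truncated superprocess. Its jump measure is $n$ restricted to $(0,K]$, and its mass is killed at rate $c_K=\int_K^\infty m\,n(dm)$. By \cite[Lemma 1]{MV} it can be coupled with $X$ so that the two agree before $\tau_K$. Hence
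\begin{equation}\label{transfer}
E[W;\,t<\tau_K]\le E^K[W]
\end{equation}
for every functional $W\ge0$ of the path up to time $t$. In particular, if such functionals are a.s. finite, or tend to zero in probability, under every $P^K$, then the same is true under $P$.

Call a function \emph{symmetric decreasing} if it is a non-negative, non-increasing function of $|x|$. This class contains $p_t$ and is closed under convolution. For $\varphi$ in this class, the second moment formula \cite[Corollary 1]{MV} gives
\begin{equation}\label{second}
E^KX_t(\varphi*X_s)\le c\,S_{t+s}\varphi(0)+c\int_0^sS_{t-s+2u}\varphi(0)\,du,\qquad0<s\le t .
\end{equation}
Taking $\varphi=1_{\{0\}}$ we see that $X_s$ is a.s. atomless for each $s>0$. By the form of the compensator, no jump occurs at an atom of $X_{s-}$ or at an earlier $x_j$. So a.s.
\begin{equation}\label{atoms}
\text{the points $x_i$ are distinct, and }X_{s_i}(\{x_i\})=m_i .
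\end{equation}

By a \emph{kernel} we mean a function $g=\int p_v\,\pi(dv)$, where $\pi$ is a finite measure on $(0,\infty)$. It is \emph{smooth} if $\pi$ vanishes near $0$. To a kernel $g$ we attach
\[
F^g_t=\int_0^tg*X_s\,ds,\qquad f=\int_0^TS_vg\,dv,\qquad f^\delta_u=\int_0^ue^{-c_\delta v}S_vg\,dv,
\]
where $0<\delta\le\infty$. Note that $f_u^\delta\le f$ for $u\le T$. We use the norms
\[
\|\varphi\|_{q,j}=\Big(\int_0^{3T}u^jS_u(|\varphi|^q)(0)\,du\Big)^{1/q},\qquad\mathcal N(h)=\big(EA_{T\wedge\tau_K}(h)\big)^{1/\kappa}.
\]
Integration of \eqref{second} yields, for $0<t\le T$,
\begin{equation}\label{first}
E^KX_t(F^g_t)\le c\,(1+t^{-1})\|g\|_{1,1},\qquad E^K\int_0^TX_s(F_s^g)\,ds\le c\,\|g\|_{1,1}.
\end{equation}

\begin{lemma}\label{L2}
Let $g=\int p_v\,\pi(dv)$ be a kernel and $\bar\rho\ge\rho$. Then
\begin{align*}
\|g\|_{1,1}+\|f\|_{2,1}&\le c\int(v\wedge1)^{2-\bar\rho}\,\pi(dv)&&\text{if }\bar\rho>2,\\
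\|f\|_{\kappa,0}&\le c\int(v\wedge1)^{1+1/\kappa-\bar\rho}\,\pi(dv)&&\text{if }\bar\rho>1+1/\kappa .
\end{align*}
\end{lemma}

\begin{proof}
By Minkowski's inequality we may take $g=p_v$. For $v\ge1$, $g$ and $f$ are uniformly bounded, so let $v<1$. For $w\le T+1$ and $u\le3T$,
\[
S_u(p_w^q)(0)\le p_w(0)^{q-1}p_{u+w}(0)\le c\,w^{-\bar\rho(q-1)}(u+w)^{-\bar\rho}.
\]
Hence $\|p_w\|_{q,j}\le c\,w^{(1+j)/q-\bar\rho}$ if $\bar\rho>1+j$. Now use $f=\int_v^{v+T}p_w\,dw$.
\end{proof}

Next we separate the large atoms. Let $0<\delta\le K$, and let $\mu_\delta$ be $\mu$ with its atoms of mass greater than $\delta$ removed. Define the path functionals $J$ and $V$ by
\begin{equation}\label{dec}
F^g_t=\mu_\delta*f^\delta_t+J_t+V_t,\qquad J_t=\sum_{s_i<t,\ m_i>\delta}m_if^\delta_{t-s_i}(\cdot-x_i).
\end{equation}
If the jumps larger than $\delta$ are left uncompensated, the drift in the martingale problem under $P^K$ becomes $\Delta_\alpha-c_\delta$. The Green function representation with the semigroup $e^{-c_\delta t}S_t$ therefore shows that, for smooth $g$,
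\begin{equation}\label{V}
V_t(y)=\int_0^t\!\!\iint_{\{m\le\delta\}}m\,f^\delta_{t-s}(y-x)\,\widetilde N(ds,dx,dm)\qquad P^K\text{-a.s.}
\end{equation}
Also, for any measure $\nu\le\mu$, Jensen's inequality gives
\begin{equation}\label{init}
\mathcal N(\nu*f)^\kappa\le c\iint\!\int_0^TS_u(f^\kappa)(x-x')\,du\,\mu(dx)\nu(dx')\le c\,\|f\|_{\kappa,0}^\kappa .
\end{equation}

\begin{proposition}\label{P1}
Let $g$ be a kernel with $\|f\|_{\kappa,0}+\|f\|_{2,1}<\infty$. Then, with $c$ independent of $g$ and of $\delta\in(0,K]$,
\[
\mathcal N(F^g)\le c\big(\|f\|_{\kappa,0}+\|f\|_{2,1}\big),\qquad
\mathcal N(V)\le c\big(\delta^{(1-\beta)/\kappa}\|f\|_{\kappa,0}+\|f\|_{2,1}\big).
\]
\end{proposition}

The proof is given in Section~\ref{S5}.

\begin{proof}[Proof of Theorem \ref{T1}(a)]
Let $Y_t=\int_0^tX_s\,ds$. Then $2\gamma_\ep(t)=\|p_{\ep/2}*Y_t\|_{L^2}^2$, which increases as $\ep\downarrow0$. If $\rho<2$, then \eqref{first} gives $E^K\gamma_\ep(T)\le c\int_0^{3T}u^{1-\rho}du<\infty$. So $Y_T$ a.s. has a density in $L^2$. On $[0,T]$ the map $t\mapsto Y_t$ is continuous in $L^1$ and dominated by $Y_T$, hence continuous in $L^2$. By Dini's theorem, $\gamma_\ep(t)\to\frac12\|Y_t\|^2_{L^2}$ uniformly on $[0,T]$.

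Let $\rho\ge2$ and use \eqref{dec} with $g=p_{\ep/2}$, so that $2\gamma_\ep(t)=\|F^g_t\|^2_{L^2}$. For $0<u,u'\le T$,
\[
\frac1{\ell_\ep}\int f_u^\delta(y-x)f^\delta_{u'}(y-x')\,dy=\frac1{\ell_\ep}\int_0^u\!\int_0^{u'}e^{-c_\delta(v+v')}p_{v+v'+\ep}(x-x')\,dv'dv .
\]
This is uniformly bounded and tends to $1_{\{x=x'\}}$. Indeed, for any $h>0$ the region $v+v'>h$ contributes $O(1/\ell_\ep)$, and $\sup_vp_v(z)<\infty$ for $z\ne0$. By \eqref{atoms}, a.s.
\[
\ell_\ep^{-1}\|F_t^g-V_t\|_{L^2}^2\longrightarrow\sum_{s_i=0}m_i^2+\sum_{0<s_i<t,\ m_i>\delta}m_i^2 .
\]
By \eqref{V}, $E^K\|V_t\|_{L^2}^2\le c\,\delta^{1-\beta}\ell_\ep$. It remains to let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
For smooth $g$, the martingale problem and the stochastic Fubini theorem give, as in \cite[Section 3]{MV},
\[
M_t(F^g)=X_t(F^g_t)-\int_0^tX_s(\Delta_\alpha F_s^g)\,ds-\int_0^tX_s(g*X_s)\,ds .
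\]
We take the right side as our version of $M(F^g)$. For $g=G^{\lambda,\ep}$ we have $\Delta_\alpha g=\lambda g-e^{-\lambda\ep}p_\ep$. So, for this $g$ and simultaneously for all $\ep$ and $t$,
\begin{gather}
e^{-\lambda\ep}\tilde\gamma_\ep(t)=\Gamma^g(t):=\lambda\int_0^tX_s(F^g_s)\,ds-X_t(F^g_t)+M_t(F^g),\label{Gamma}\\
M_t(F^g)=\int_\ep^\infty e^{-\lambda v}M_t(F^{p_v})\,dv .\notag
\end{gather}
Choose $\bar\rho\in(2\vee\rho,\,2+1/\kappa)$. Proposition~\ref{P1} and Lemma~\ref{L2} give $\mathcal N(F^{p_v})\le c(v\wedge1)^{1+1/\kappa-\bar\rho}$, which is integrable against $e^{-\lambda v}dv$. Hence $\mathcal N(F)<\infty$ and $\mathcal N(F-F^g)\to0$. Moreover, by Lemma~\ref{L1},
\[
\int_0^\infty e^{-\lambda v}\sup_{t\le T\wedge\tau_K}|M_t(F^{p_v})|\,dv<\infty\quad\text{a.s.}
\]
Thus a.s. $M(F^g)\to M(F)$ locally uniformly. The other two terms of \eqref{Gamma} converge monotonically. Since $\bar\rho<3$, we have $\|G^\lambda\|_{1,1}<\infty$. By \eqref{first}, the first term has a finite limit and so converges locally uniformly, while $X_t(F_t)<\infty$ a.s. for each $t$.
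\end{proof}

\begin{proof}[Proof of Remark \ref{R2}]
Suppose that $\tilde\gamma_\ep$ converges uniformly on $[0,T]$ in probability. By the preceding proof, $\sup_{t\le T}X_t(F_t^g)\to0$ in probability for $g=G^{\lambda,\ep}-G^{\lambda,2\ep}$. Let $B$ be the ball of radius $\ep^{1/\alpha}$ about the place of the jump at time $\tau_1$. At $t=\tau_1+\ep$,
\[
X_t(F^g_t)\ge c\,\ep^{1-\rho}X_{\tau_1+\ep}(B)\int_0^\ep X_{\tau_1+u}(B)\,du .
\]
By the strong Markov and branching properties, $X_{\tau_1+\cdot}$ dominates a superprocess started from a unit mass at the centre of $B$. By \eqref{ball}, given $\tau_1<T$, the right side exceeds $c\ep^{2-\rho}\ge c$ with probability tending to one. This is a contradiction, as $P(\tau_1<T)>0$.
\end{proof}

\section{Stable fluctuations --- proof of Theorems \ref{T2} and \ref{T1}(c)}\label{S3}

In this section $\rho>1+1/\kappa$, and the kernel depends on $\ep$:
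\[
g=G^\lambda-G^{\lambda,\ep}\ \text{ if }\rho<2+1/\kappa,\qquad g=G^{\lambda,\ep}\ \text{ otherwise.}
\]

\begin{lemma}\label{L3}
The constants in $\sigma_\ep$ are finite. For fixed $\delta>0$, $h\in(0,T]$ and $z\ne0$, as $\ep\downarrow0$,
\begin{itemize}
\item[(i)] $\|g\|_{1,1}+\|f\|_{2,1}=o(\sigma_\ep)$ and $\|f\|_{\kappa,0}=O(\sigma_\ep)$;
\item[(ii)] $\sigma_\ep^{-\kappa}\int_0^hS_u((f_u^\delta)^\kappa)(0)\,du\to1$;
\item[(iii)] $\sup_{|y|\ge h}f(y)=o(\sigma_\ep)$ and $\int_0^TS_u(f^\kappa)(z)\,du=o(\sigma_\ep^\kappa)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Here we disregard the constants in $\sigma_\ep$. If $\rho<2+1/\kappa$, take $\bar\rho\in(2\vee\rho,\,\rho+1-1/\kappa)$ in Lemma~\ref{L2}. This gives $\|g\|_{1,1}+\|f\|_{2,1}\le c\ep^{3-\bar\rho}=o(\ep^{2+1/\kappa-\rho})$. Otherwise take $\bar\rho=\rho$, which gives the bound $c+c\int_\ep^1v^{2-\rho}dv=o(\sigma_\ep)$.

If $\rho\ne2+1/\kappa$, Lemma~\ref{L2} with $\bar\rho=\rho$ also gives $\|f\|_{\kappa,0}\le c\ep^{2+1/\kappa-\rho}$. For the critical case, note that for any $\rho>2$
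\begin{equation}\label{theta}
\int_\ell^\infty v\,p_v(y)\,dv\le c\,(\ell\vee|y|^\alpha)^{2-\rho},\qquad\ell\ge0 .
\end{equation}
If $\rho=2+1/\kappa$, it follows that $f^\kappa(y)\le c(\ep\vee|y|^\alpha)^{-1}$. So $S_u(f^\kappa)(0)\le c(\ep\vee u)^{-1}$, and $\|f\|^\kappa_{\kappa,0}=O(\log(1/\ep))$.

(ii) It is enough to treat $\delta=\infty$ and all $h$, because $e^{-c_\delta h}f_u^\infty\le f_u^\delta\le f_u^\infty$ for $u\le h$, and $h$ can be taken small in the lower bound. Outside the critical case, scaling shows that the integral equals
\[
\ep^{1+\kappa(2-\rho)}\int_0^{h/\ep}\!\int p_u(y)\Big(\int_0^u\!\int_Ie^{-\lambda\ep v}p_{v+w}(y)\,dv\,dw\Big)^\kappa dy\,du,
\]
with $I=(0,1)$ or $I=(1,\infty)$. The last integral increases to $\int_0^\infty B_I(u)du$, which is finite by (i). In the critical case
\[
uS_u((f_u^\infty)^\kappa)(0)=\int p_1(y)\Big(\int_0^1\!\int_{\ep/u}^\infty e^{-\lambda uv}p_{v+w}(y)\,dv\,dw\Big)^\kappa dy .
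\]
This is at most $B_{(0,\infty)}(1)$, which is finite by \eqref{theta}, and it tends to that value as $u\to0$ and $\ep/u\to0$. Integrate against $du/u$ over $[\ep,h]$. The interval $[0,\ep]$ contributes $O(1)$.

(iii) The functions $f$ and $S_u(f^\kappa)$ are symmetric decreasing. So $\sup_{|y|\ge h}f(y)\le c(h)\|f\|_{2,1}$ and $S_u(f^\kappa)(z)\le c(z)S_{T+u}(f^\kappa)(0)$. By Jensen's inequality, $\int_0^TS_{T+u}(f^\kappa)(0)\,du\le c\|f\|_{2,1}^\kappa$. Now apply (i).
\end{proof}

\begin{lemma}\label{L4}
For $0<t\le T$, $\sigma_\ep^{-\kappa}A_t(F^g)\to Q_t$ in probability.
\end{lemma}

\begin{proof}
First let $X$ start from any finite measure $\nu$, fix $x\in\R^d$, and put
\[
\Xi_\ep(t)=\sigma_\ep^{-\kappa}\int_0^tX_u\big(f_u^\delta(\cdot-x)^\kappa\big)\,du .
\]
By Lemma~\ref{L3} and bounded convergence, $E\,\Xi_\ep(t)\to\nu(\{x\})$ for every $t\in(0,T]$. In particular $\Xi_\ep(t)-\Xi_\ep(h)\to0$ in $L^1$ for $0<h<t$. By \eqref{green}, $\Xi_\ep(h)-E\,\Xi_\ep(h)=M_h(\varphi)$ with $0\le\varphi\le\sigma_\ep^{-\kappa}\|f\|_{\kappa,0}^\kappa\le c$. By Lemma~\ref{L1} this has $L^1$ norm at most $c(h\nu(1))^{1/\kappa}$. Since $h$ is arbitrary,
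\begin{equation}\label{one}
\Xi_\ep(t)\to\nu(\{x\})\quad\text{in }L^1,\qquad0<t\le T .
\end{equation}

Now let $J^i$ be the finitely many summands of $J$ in \eqref{dec}. We use the strong Markov property at $s_i$, together with \eqref{atoms}, \eqref{one} and the monotonicity of $\Xi_\ep$. They give $\sigma_\ep^{-\kappa}A_t(J^i)\to m_i^{1+\kappa}$ in probability on $\{s_i<t\}$. The points $x_i$ are distinct, and by Lemma~\ref{L3}(iii) $J^i$ is uniformly $o(\sigma_\ep)$ outside any ball about $x_i$. As $A_t(\cdot)^{1/\kappa}$ is a seminorm, we get
\[
\sigma_\ep^{-\kappa}A_t(J)\longrightarrow\sum_{s_i<t,\ m_i>\delta}m_i^{1+\kappa}\quad\text{in probability.}
\]
By \eqref{init} and Lemma~\ref{L3},
\[
\limsup_{\ep\downarrow0}\sigma_\ep^{-\kappa}\mathcal N(\mu_\delta*f)^\kappa\le c\sum_x\mu(\{x\})\mu_\delta(\{x\})\le c\,\delta .
\]
By Proposition~\ref{P1}, $\limsup_{\ep\downarrow0}\sigma_\ep^{-\kappa}\mathcal N(V)^\kappa\le c\,\delta^{1-\beta}$. Let $\delta\downarrow0$ and then $K\uparrow\infty$.
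\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\rho\ge2+1/\kappa$, then $Z_\ep=e^{\lambda\ep}\Gamma^g$, with $\Gamma^g$ as in \eqref{Gamma}. Otherwise $Z_\ep=e^{\lambda\ep}\Gamma^g+(1-e^{\lambda\ep})\tilde\gamma$, and $\ep=o(\sigma_\ep)$. By \eqref{first} and Lemma~\ref{L3}(i),
\begin{equation}\label{small}
\sigma_\ep^{-1}\Big(X_t(F^g_t)+\int_0^TX_s(F^g_s)\,ds\Big)\to0\quad\text{in probability.}
\end{equation}
So we may replace $Z_\ep$ by $M(F^g)$.

Let $0=t_0<t_1<\dots<t_k=T$, $\theta_1,\dots,\theta_k\ge0$ and $L>0$. Let $\zeta_\ep$ be the time at which $\sigma_\ep^{-\kappa}A(F^g)$ reaches $L$, and put
\[
h_s=\sigma_\ep^{-1}F^g_s\,1_{\{s\le\zeta_\ep\}}\sum_j\theta_j1_{(t_{j-1},t_j]}(s),\qquad\mathcal E=\exp(-M(h)-A(h)).
\]
The variables $A_T(h)$ are uniformly bounded. By Lemma~\ref{L4} they converge in probability to $D=\sum_j\theta_j^\kappa(Q_{t_j}\wedge L-Q_{t_{j-1}}\wedge L)$. Lemma~\ref{L1}, applied to $h$ and $2h$, shows that $\mathcal E$ is a martingale, bounded in $L^2$ uniformly in $\ep$.

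We claim that $\mathcal E_T\to1$ weakly in $L^2(\sigma(X))$. It suffices to test against $W=\exp(-\sum_lX_{u_l}(\varphi_l))$, where the sum is finite and the $\varphi_l\ge0$ are continuous with compact support. By the Markov and branching properties,
\[
W_t=E[W\,|\,\mathcal F_t]=\exp\Big(-\sum_{u_l\le t}X_{u_l}(\varphi_l)-X_t(v_t)\Big)
\]
with $v\ge0$ bounded and deterministic. At a jump $m\delta_x$ of $X$ we thus have $|\Delta W_s|\le1\wedge cm$ and $|\Delta\mathcal E_s|\le\mathcal E_{s-}mh_s(x)$. The martingale $\mathcal E$ is purely discontinuous, and $\int(1\wedge cm)m\,n(dm)<\infty$. Therefore
\[
|E[W\mathcal E_T]-EW|\le E\sum_{s\le T}|\Delta W_s\Delta\mathcal E_s|\le c\,E\Big[\sup_{s\le T}\mathcal E_s\int_0^TX_s(h_s)\,ds\Big].
\]
The last integral tends to $0$ in probability by \eqref{small}. By H\"older's inequality it is at most $c(\int_0^TX_s(1)ds)^{\beta/\kappa}$, which is in $L^2$. So it tends to $0$ in $L^2$, and the claim follows from Doob's inequality.

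For every bounded $\sigma(X)$-measurable $W\ge0$ we now obtain
\[
E\big[We^{-M_T(h)}\big]=E\big[We^{A_T(h)}\mathcal E_T\big]\longrightarrow E\big[We^D\big].
\]
Here $e^D$ is the conditional Laplace transform, given $X$, of the increments of $\Lambda(Q_{t_j}\wedge L)$. Convergence of Laplace transforms on $[0,\infty)^k$ to that of a probability law on $\R^k$ implies weak convergence (tilt by an interior point). Hence $(\sigma_\ep^{-1}M_{t_j\wedge\zeta_\ep}(F^g))_j$ converges in law to $(\Lambda(Q_{t_j}\wedge L))_j$, jointly with $X$. Finally, $\limsup_\ep P(\zeta_\ep\le T)\le P(Q_T\ge L)$, which tends to $0$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(c)]
Since $\mu\ne0$ and $n$ is infinite, $Q_t>0$ a.s. So $\Lambda(Q_t)$ has a continuous distribution function. As $\sigma_\ep\to\infty$, Theorem~\ref{T2} gives the first claim.

Since $F\ge F^g$, Lemma~\ref{L4} shows that a.s. $A_t(F)=\infty$ for all $t>0$. Let $\zeta$ be the first time at which $\sum_{0<s_i\le t}1\wedge(m_iF_{s_i}(x_i))^2$ exceeds a given number $L$. We have $\int(1\wedge m^2z^2)\,n(dm)=cz^\kappa$, so the compensation formula gives $c\,EA_\zeta(F)\le L+1$. Hence $\zeta=0$ a.s. for every $L$, which is the second claim.
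\end{proof}

\section{The second critical dimension --- proof of Theorem \ref{T3}}\label{S4}

The process $H$ is the superprocess over the path process of the stable motion, with the same branching mechanism. Its jumps are $m_i\delta_{w^i}$, and Lemma~\ref{L1} and the Green function representation hold for it. We keep the letter $M$ for its martingale measure. In stochastic integrands $H_s$ is read as $H_{s-}$.

We need the Palm, or spine, description of $H$ (see \cite[Chapter 4]{DP}, and \cite{RSS} for a formulation by immigration). Let $\Pi_\mu$ be the path measure of the stable motion with initial measure $\mu$. Fix $s>0$. Under $P(dH)H_s(dw)$ the path $w$ is distributed as $\Pi_\mu$, and given $w$,
\begin{equation}\label{palm}
(H_t)_{t\le s}\overset{d}{=}\Big(H^0_t+\sum_{j\ge1}H^j_t\Big)_{t\le s}.
\end{equation}
Here $H^0$ is a copy of $H$, and $(r_j,\bar m_j)$ are the points of a Poisson process on $(0,s)\times(0,\infty)$ with intensity $dr\,m\,n(dm)$. The process $H^j$ starts at time $r_j$ from the mass $\bar m_j$ placed on $w|_{[0,r_j]}$. Given these data, all the processes are independent.

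To recall the reason, let $\Sigma=\sum_lH_{u_l}(\varphi_l)$ with $u_l\le s$ and $\varphi_l\ge0$. Let $v(r,w)$ be the corresponding solution of the log-Laplace equation. Differentiating that equation gives
\[
E[H_s(\varphi)e^{-\Sigma}]=E[e^{-\Sigma}]\int\varphi(w)\exp\Big(-\int_0^s\kappa\,v(r,w)^\beta dr\Big)\Pi_\mu(dw),
\]
and $\kappa v^\beta=\int(1-e^{-mv})\,m\,n(dm)$.

Let $\rho>2$ and fix $0\le a<b$. For $s,t\in[0,b]$ define
\begin{gather*}
O_s=\int_{a\vee s}^bp_{u-s}\,du,\qquad\Theta^\ep_{s,t}=p_\ep*O_s*O_t,\\
\chi^\ep_s=p_\ep*O_s*G^0,\qquad e^\ep_{s,t}=\Theta^\ep_{s,t}-\chi^\ep_s .
\end{gather*}
The next lemma takes the place of the Tanaka-like formula.

\begin{lemma}\label{L5}
Let $L_s=\int_{a\wedge s}^sX_u\,du+O_s*X_s$, regarded as a measure. Then a.s.
\begin{equation}\label{rep}
\hat\gamma_\ep(a,b)=\tfrac12\mu(\Theta^\ep_{0,0}*\mu)+\tfrac12\sum_{0<s_i<b}m_i^2\,e^\ep_{s_i,s_i}(0)+M_b(h^\ep),
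\end{equation}
where, with $r=r(w,w')$,
\begin{multline*}
h^\ep_s(w)=(p_\ep*O_s*L_s)(w_s)\\-\int_{\{r>0\}}\big[\chi^\ep_s(w_s-w_r)+\chi^\ep_s(w'_s-w'_r)-S_{s-r}\chi^\ep_s(0)\big]H_s(dw').
\end{multline*}
\end{lemma}

\begin{proof}
Let $Y$ be either of the random measures $\int_a^bX_u\,du$ and $H_t$. Put $Y_s=E[Y|\mathcal F_s]$, and let $R_{s,w}$ be the mean contribution to $Y$ of a unit mass placed on $w$ at time $s$. The Green function representation says that $Y_s(\varphi)=Y_0(\varphi)+M_s(R(\varphi))$. For bounded measurable symmetric $\Phi$ it follows that
\[
Y^{\otimes2}(\Phi)=Y_0^{\otimes2}(\Phi)+\sum_{s_i>0}m_i^2R_{s_i,w^i}^{\otimes2}(\Phi)+2\iint(Y_s\otimes R_{s,w})(\Phi)\,M(ds,dw).
\]
Indeed, for symmetrized products this is integration by parts. The general case follows by the monotone class theorem, using Lemma~\ref{L1} after stopping the total mass.

Take first $Y=\int_a^bX_u\,du$ and $\Phi(x,y)=\frac12p_\ep(x-y)$. Then $Y_s=L_s$, and $R_{s,w}$ has density $O_s(\cdot-w_s)$. This gives the terms of \eqref{rep} that do not involve $\chi^\ep$.

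Next take $Y=H_t$ and the symmetrization of the kernel in \eqref{counter}. Continue two paths $w,w'$ independently from time $s$ to time $t$. Their splitting time $r$ is a.s. unchanged, so $(R_{s,w}\otimes R_{s,w'})(\Phi)$ equals
\[
\tfrac12\,1_{\{r>0\}}\big[S_{t-s}G^{0,\ep}(w_s-w_r)+S_{t-s}G^{0,\ep}(w'_s-w'_r)-S_{t-r}G^{0,\ep}(0)\big].
\]
This vanishes for $s=0$. For $w=w'$ and $s>0$ it equals $\frac12S_{t-s}G^{0,\ep}(0)$. Integrate over $t\in[a,b]$ by the stochastic Fubini theorem, and subtract.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Choose $q\in(\kappa,2)$ with $q(\rho-2)<2$, and let $\ep\le1$. We show that each term of \eqref{rep} converges. Constants may depend on $a$, $b$ and $\mu$.

\emph{Step 1: bounds on the kernels.} Both $\Theta^\ep_{s,t}$ and $\chi^\ep_s$ have the form $\int_\ep^\infty k(v-\ep)p_v\,dv$, with $k$ continuous and $0\le k(v)\le v$. So they are dominated by $\Theta(x)=\int_0^\infty vp_v(x)dv=c|x|^{2\alpha-d}$, and they converge for $x\neq0$ as $\ep\downarrow0$. Since $q(\rho-2)<\rho$,
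\begin{equation}\label{Sq}
S_u(\Theta^q)(0)=c\,u^{q(2-\rho)}.
\end{equation}
We have $G^0-O_r=\int_{b-r}^\infty p_v\,dv+\int_0^{(a-r)_+}p_v\,dv$. So \eqref{theta} gives, for $r\le s$,
\begin{equation}\label{ebound}
|e^\ep_{s,r}(x)|\le c\,(b-r)^{2-\rho}+c\,1_{\{r<a\}}\big((a-s)_+\vee|x|^\alpha\big)^{2-\rho}.
\end{equation}
The same splitting shows that $e^\ep_{s,s}(0)$ converges for $s\ne a,b$.

Finally, $\Theta^\ep_{s,t}\le\bar\Theta_t=\int_{(a-t)_+}^{2b+1}vp_v\,dv$. These functions are bounded in $L^1\cap L^q$, because $\|p_v\|_{L^q}=cv^{-\rho(q-1)/q}$ and $\rho(q-1)/q<2$. It follows that
\begin{equation}\label{bulk}
\|\mu*\bar\Theta_0\|_\infty+\sup_{t\le b}\|\mu*S_t(\bar\Theta_t^q)\|_\infty<\infty .
\end{equation}
This is clear if $\mu$ has a bounded density. If $a>0$, use that $\bar\Theta_t$ is uniformly bounded for $t\le a/2$, and that $p_t$ is uniformly bounded for $t\ge a/2$.

\emph{Step 2: the first two terms.} The first term of \eqref{rep} converges by \eqref{bulk} and dominated convergence. For $u\in\{a,b\}$, the sum $\sum_{0<s_i<b}1\wedge(m_i^2|u-s_i|^{2-\rho})$ has compensator
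\[
c\int_0^bX_s(1)\,|u-s|^{-\kappa(\rho-2)/2}\,ds,
\]
which has finite mean. So $\sum_{0<s_i<b}m_i^2|u-s_i|^{2-\rho}<\infty$ a.s. By \eqref{ebound} and dominated convergence, the second term converges a.s.

\emph{Step 3: the stochastic integral.} Fix $s$ and insert \eqref{palm} in $h_s^\ep(w)$, which is linear in $H$. By the first moment formula, $r(w,w')=r_j$ for $H^j_s$-a.e. $w'$, where $r_0=0$. Let $X^j$ be the spatial projection of $H^j$, and let $M^j$ be its martingale measure. Applying \eqref{green} to each $X^j$ we find
\begin{equation}\label{hpalm}
h^\ep_s(w)=\mu*\Theta^\ep_{s,0}(w_s)+\sum_{j\ge1}\bar m_j\,e^\ep_{s,r_j}(w_s-w_{r_j})+\sum_{j\ge0}M^j_s(\varphi^{r_j}).
\end{equation}
Here $\varphi^0_t(x)=\Theta^\ep_{s,t}(w_s-x)$, and for $0<r\le t\le s$
\[
\varphi^r_t(x)=\Theta^\ep_{s,t}(w_s-x)-\chi^\ep_s(w_s-w_r)-S_{s-t}\chi^\ep_s(x-w_r)+S_{s-r}\chi^\ep_s(0).
\]

Let $\zeta_K=\inf\{t:X_t(1)>K\}$. On $\{s<\zeta_K\}$, all the $\bar m_j$ and all jumps of the $X^j$ up to time $s$ are at most $K$. On this event the last sum in \eqref{hpalm} is a compensated sum over jumps of size at most $K$, minus $c_K\sum_j\int_0^s X^j_t(\varphi^{r_j}_t)\,dt$. To the compensated sum we apply the Burkholder--Davis--Gundy inequality, with $(\sum z_l^2)^{q/2}\le\sum|z_l|^q$ and $\int_0^Km^qn(dm)<\infty$. To the other part we apply H\"older's inequality, the total mass being at most $K$. Given $w$ and the points $(r_j,\bar m_j)$, both $q$-th moments on this event are at most
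\[
c\,E\int_0^sX^0_t(|\varphi^0_t|^q)\,dt+c\sum_{j\ge1:\,\bar m_j\le K}E\int_{r_j}^sX_t^j(|\varphi_t^{r_j}|^q)\,dt .
\]
For the Poisson sum in \eqref{hpalm} we use $E(\sum z_j)^q\le cE\sum z_j^q+c(E\sum z_j)^q$, valid for $z_j\ge0$. Since $\int_0^Km^2n(dm)<\infty$, we arrive at
\begin{multline}\label{main}
E\big[H_s(|h^\ep_s|^q);\,s<\zeta_K\big]\le c\int\Pi_\mu(dw)\Big\{|\mu*\Theta^\ep_{s,0}(w_s)|^q+\int_0^s\mu(S_t|\varphi^0_t|^q)\,dt\\
+\int_0^s|e^\ep_{s,r}(w_s-w_r)|^q\,dr+\int_0^s\!\int_r^sS_{t-r}(|\varphi^r_t|^q)(w_r)\,dt\,dr\Big\}.
\end{multline}

Now replace each kernel by its majorant from Step 1, which does not depend on $\ep$. The first two terms are bounded, by \eqref{bulk}. For $r<a\wedge s$ we have $(a-s)_+\vee(s-r)\ge(|s-a|+|r-a|)/3$. So by \eqref{Sq} and \eqref{ebound} the third term is at most
\[
c\int_0^s\Big[(b-r)^{q(2-\rho)}+(|s-a|+|r-a|)^{q(2-\rho)}\Big]dr .
\]
In the fourth term, $w_s-w_r$ and $x-w_r$ are independent, with densities $p_{s-r}$ and $p_{t-r}$. By \eqref{Sq} and Jensen's inequality, each of the four summands of $\varphi^r_t$ has $q$-th moment at most $c(s-r)^{q(2-\rho)}$. So this term is at most $c\int_0^s(s-r)^{1+q(2-\rho)}dr$. All these bounds are integrable over $s\in[0,b]$, because $q(\rho-2)<2$.

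By linearity, \eqref{main} holds also for $h^\ep-h^{\ep'}$, with the differences of the kernels on the right side. By dominated convergence, $(h^\ep)$ is Cauchy in $L^q$ of the finite measure $1_{\{s<b\wedge\zeta_K\}}H_s(dw)\,ds\,dP$. It is then Cauchy in $L^\kappa$ too. By Lemma~\ref{L1}, $M_{b\wedge\zeta_K}(h^\ep)$ converges in $L^1$. Since $\zeta_K\uparrow\infty$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Suppose that such $C_\ep$ exist, and fix $0<a<b<b'$. The counterterms cancel in $\hat\gamma_\ep(a,b')-\hat\gamma_\ep(a,b)-\hat\gamma_\ep(b,b')$. Hence
\[
I_\ep(X)=\int_a^b\!\int_b^{b'}X_t(p_\ep*X_s)\,dt\,ds
\]
is Cauchy in probability. We contradict this by adding one small jump just before time $b$.

Let $D_\ep=[b-2\ep,b-\ep]\times[\ep^{1/\kappa},2\ep^{1/\kappa}]$. Let $N_\ep$ be the number of jumps with $(s_i,m_i)\in D_\ep$. Its compensator is $\hat N_\ep=c_1\ep^{-1}\int_{b-2\ep}^{b-\ep}X_s(1)\,ds$, where $c_1=n([1,2])$. We have $\hat N_\ep\le c_1\sup_{s\le b}X_s(1)\in L^1$ and $E(N_\ep-\hat N_\ep)^2=c_1\mu(1)$. So both families are uniformly integrable.

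Define a measure $\mathbf Q_\ep$ of total mass $c_1\mu(1)$ as follows. Choose $(X,s,x,m)$ according to $1_{D_\ep}(s,m)P(dX)\,ds\,X_s(dx)\,n(dm)$. Then let $X'$ be a conditionally independent superprocess that starts from $m\delta_x$ at time $s$ and is zero before. By the compensation formula and the Markov and branching properties, for every measurable set $\mathcal A$ of paths,
\[
\mathbf Q_\ep(X\in\mathcal A)=E[\hat N_\ep;X\in\mathcal A],\qquad\mathbf Q_\ep(X+X'\in\mathcal A)=E[N_\ep;X\in\mathcal A].
\]
By uniform integrability, both $(I_\ep-I_{\ep_0})(X)$ and $(I_\ep-I_{\ep_0})(X+X')$ tend to $0$ in $\mathbf Q_\ep$-measure as $\ep,\ep_0\downarrow0$. For fixed $\ep_0$, the same holds for $I_{\ep_0}(X+X')-I_{\ep_0}(X)$ as $\ep\downarrow0$, since $p_{\ep_0}$ is bounded and the mean mass of $X'$ tends to $0$. Therefore
\[
0\le I_\ep(X')\le I_\ep(X+X')-I_\ep(X)\longrightarrow0\quad\text{in $\mathbf Q_\ep$-measure.}
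\]
On the other hand, let $B$ be the ball of radius $\ep^{1/\alpha}$ about $x$. On $D_\ep$ we have $(m\ep)^{1/\kappa}=o(m)$. So by \eqref{ball}, outside a set of $\mathbf Q_\ep$-measure $o(1)$,
\[
I_\ep(X')\ge c\,\ep^{-\rho}\int_{b-\ep}^bX'_t(B)\,dt\int_b^{b+\ep}X'_t(B)\,dt\ge c\,\ep^{2+2/\kappa-\rho}\ge c .
\]
This is a contradiction.
\end{proof}

\section{Proof of Proposition \ref{P1}: moments of order $1+\beta$}\label{S5}

Suppose first that $g$ is smooth. We work under $P^K$, where the jumps are bounded and the processes below have moments of all orders. For $z>0$ let $\phi(v)=(z^2+v^2)^{\kappa/2}$. Then $0\le\phi''\le\kappa z^{\kappa-2}$, and $\phi^{1/\kappa}$ is $1$-Lipschitz. Hence, for $m,k\ge0$,
\begin{align}
\phi(v+mk)-\phi(v)-mk\,\phi'(v)&\le z^{\kappa-2}m^2k^2,\label{ph1}\\
\phi(v+mk)-\phi(v)&\le\kappa\,mk\big(\phi(v)^{\beta/\kappa}+(mk)^\beta\big)\notag\\
&\le\kappa\,m\big(\phi(v)+k^\kappa\big)+\kappa\,m^\kappa k^\kappa .\label{ph2}
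\end{align}

Fix $t\le T$, $y\in\R^d$ and $\eta\in(0,T]$. Put $\psi_s=p_{t-s+\eta}(y-\cdot)$ and $\bar f=f(y-\cdot)$. For $s\le t$ define
\[
U_s=X_s(\psi_s),\qquad W_s=\int_0^s\!\!\iint_{\{m\le\delta\}}m\,f^\delta_{t-u}(y-x)\,\widetilde N(du,dx,dm).
\]
By \eqref{V}, $W_t=V_t(y)$. The process $U$ is non-negative, its jumps are $m\psi_s(x)$, and its drift is $-c_KU_s\le0$. We apply It\^o's formula to $U\phi(W)$, using \eqref{ph1} for the drift of $\phi(W)$ and \eqref{ph2} for the covariation. Since $\int_0^\delta(m^2+m^{1+\kappa})\,n(dm)\le c\,\delta^{1-\beta}$, the drift of $U\phi(W)$ is at most
\[
c\,\delta^{1-\beta}\Big(z^{\kappa-2}U_sX_s(\bar f^2)+U_s\phi(W_s)+X_s(\psi_s\bar f^\kappa)\Big).
\]
By Gronwall's lemma and $\delta\le K$,
\begin{equation}\label{gron}
E^K[U_t\,\phi(V_t(y))]\le c\,z^\kappa U_0+c\int_0^tE^K\Big[z^{\kappa-2}U_sX_s(\bar f^2)+\delta^{1-\beta}X_s(\psi_s\bar f^\kappa)\Big]ds .
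\end{equation}

We integrate this over $y\in\R^d$ and $t\in[0,T]$. First, $\int U_0\,dy=\mu(1)$. Next, $\int X_s(\psi_s\bar f^\kappa)\,dy=X_s(1)\,S_{t-s+\eta}(f^\kappa)(0)$, whose mean has integral at most $c\|f\|_{\kappa,0}^\kappa$ over $0\le s\le t\le T$. Finally, $\int U_sX_s(\bar f^2)\,dy=X_s(S_{t-s+\eta}(f^2)*X_s)$. By \eqref{second}, the integral of its mean is at most
\[
c\int_0^T\!\!\int_0^t\Big(S_{t+s+\eta}(f^2)(0)+\int_0^sS_{t-s+2u+\eta}(f^2)(0)\,du\Big)ds\,dt\le c\,\|f\|_{2,1}^2 .
\]
On the left side of \eqref{gron}, $\int U_t\,\phi(V_t(y))\,dy=X_t(S_\eta\phi(V_t))$. This tends to $X_t(\phi(V_t))$ as $\eta\downarrow0$, because $V_t$ is bounded and continuous by \eqref{dec}. Fatou's lemma, the bound $|v|^\kappa\le\phi(v)$ and \eqref{transfer} now give
\[
\mathcal N(V)^\kappa\le c\big(z^\kappa+z^{\kappa-2}\|f\|_{2,1}^2+\delta^{1-\beta}\|f\|_{\kappa,0}^\kappa\big).
\]
The choice $z=\|f\|_{2,1}$ proves the bound on $\mathcal N(V)$. For $\delta=K$ and $t<\tau_K$, \eqref{dec} reads $F^g_t=\mu*f^K_t+V_t$. So the bound on $\mathcal N(F^g)$ follows from \eqref{init}.

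For a general kernel, apply these bounds to the smooth kernels $\int_{(1/l,\infty)}p_v\,\pi(dv)$, which increase to $g$ as $l\to\infty$. The bound on $\mathcal N(F^g)$ follows by monotone convergence. In particular $F^g$ is finite almost everywhere for the measure defining $\mathcal N$. Thus the corresponding functions $V$ converge almost everywhere, and Fatou's lemma gives the bound on $\mathcal N(V)$.\qed

\begin{thebibliography}{99}

\bibitem{AL} R. J. Adler and M. Lewin, An evolution equation for the intersection local times of superprocesses, in \emph{Stochastic Analysis (Durham, 1990)}, Cambridge Univ. Press, 1991, 1--22.

\bibitem{Da} D. A. Dawson, Measure-valued Markov processes, in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XXI}, Lecture Notes in Math. 1541, Springer, 1993, 1--260.

\bibitem{DP} D. A. Dawson and E. A. Perkins, Historical processes, \emph{Mem. Amer. Math. Soc.} 93 (1991), no. 454.

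\bibitem{Dy} E. B. Dynkin, Representation for functionals of superprocesses by multiple stochastic integrals, with applications to self-intersection local times, \emph{Ast\'erisque} 157--158 (1988), 147--171.

\bibitem{FMW} K. Fleischmann, L. Mytnik and V. Wachtel, Optimal local H\"older index for density states of superprocesses with $(1+\beta)$-branching mechanism, \emph{Ann. Probab.} 38 (2010), 1180--1220.

\bibitem{Ho} W. Hoeffding, A class of statistics with asymptotically normal distribution, \emph{Ann. Math. Statist.} 19 (1948), 293--325.

\bibitem{LM} J.-F. Le Gall and L. Mytnik, Stochastic integral representation and regularity of the density for the exit measure of super-Brownian motion, \emph{Ann. Probab.} 33 (2005), 194--222.

\bibitem{Li} Z. Li, \emph{Measure-Valued Branching Markov Processes}, Springer, 2011.

\bibitem{MV} L. Mytnik and J. Villa, Self-intersection local time of $(\alpha,d,\beta)$-superprocess, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007), 481--507. Statements and numbering are quoted from arXiv:math/0611727.

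\bibitem{RSS} Y.-X. Ren, R. Song and Z. Sun, Spine decompositions and limit theorems for a class of critical superprocesses, arXiv:1711.09188.

\bibitem{R} J. Rosen, Renormalization and limit theorems for self-intersections of superprocesses, \emph{Ann. Probab.} 20 (1992), 1341--1368.

\end{thebibliography}
\end{document}
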